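\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\da}{\mathrm{da}}
\newcommand{\oph}{\mathsf{h}}
\newcommand{\opf}{\mathsf{f}}
\newcommand{\bra}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\DeclareMathOperator{\CT}{CT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tyurin Degenerations and Quantum Potentials]{Tyurin Degenerations and Differential Equations for Quantum Potentials}
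\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Calabi--Yau manifold has a mirror, then its quantum potential is differentially algebraic: all its derivatives lie in a field of finite transcendence degree. We prove this consequence of mirror symmetry, without knowing a mirror, for Calabi--Yau manifolds of any dimension having a Tyurin degeneration whose components have differentially algebraic potentials. In dimension at most four the condition on the components is a birational one. In particular, the Gromov--Witten potential of every Calabi--Yau threefold or fourfold with a Tyurin degeneration into rational varieties is differentially algebraic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The genus-zero Gromov--Witten potential of a Calabi--Yau manifold $X$ defines, at least formally, a variation of Hodge structure near a maximally unipotent boundary point. For fourfolds, Cattani and Fernandez \cite[Theorem 5.3]{CF} showed that such variations are equivalent to solutions of the WDVV equations. These equations leave a great deal of freedom. For threefolds, and for fourfolds with $h^{1,1}=1$, they impose no condition on the instanton series.

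Mirror symmetry predicts much more. After a change of variables, the variation should be the Gauss--Manin connection of an algebraic family. One consequence can be stated without mentioning the mirror. The potential and all its derivatives would be rational expressions in finitely many periods and algebraic functions, so they would generate a field of finite transcendence degree. We then call the potential \emph{differentially algebraic}. When $h^{1,1}=1$ this says that the instanton series satisfies an algebraic differential equation, so that finitely many of its coefficients generate the others by a recursion. For the quintic, such equations were studied by Lian and Yau \cite{LY} and by Zudilin \cite{Zu}. The usual way to obtain them is to find the Picard--Fuchs equations first. This is done by presenting $X$ as a zero locus in a toric variety, a homogeneous space or a Fano manifold and applying a mirror theorem in the manner of \cite{Giv96,LLY}.

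Here we obtain differential algebraicity from a degeneration of $X$, with no ambient variety. Suppose that $X$ has a Tyurin degeneration, in which it breaks into two smooth varieties $Y_1$ and $Y_2$ meeting along a common anticanonical divisor. Our main result, Theorem~\ref{main}, says that \emph{if the potentials of $Y_1$ and $Y_2$ are differentially algebraic, then so is the $J$-function of $X$}. No positivity is required of the components, nothing is assumed about the quantum cohomology of their intersection, and no series is assumed to converge. It follows (Corollary~\ref{cor:main}) that \emph{the potential of a Calabi--Yau threefold or fourfold with a Tyurin degeneration into rational varieties is differentially algebraic}. This applies to the threefolds obtained by smoothing a union of two rational varieties \cite{KN,Lee}, which are produced by deformation theory and come with no equations.

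In \S\ref{sec:cones} we recall what we need of Givental's formalism. In \S\ref{sec:da} we define differential algebraicity and deduce from Iritani's blow-up theorem \cite{Ir} that it is a birational invariant in dimension at most four.

In \S\ref{sec:gluing} we express the $J$-function of $X$ through a pair of points on the Givental cones of $Y_1$ and $Y_2$ which satisfy linear matching conditions. That the invariants of a smoothing are determined by those of the strata is due to Maulik and Pandharipande \cite{MP}. That the mirror of $X$ should be glued from the Landau--Ginzburg models of $Y_1$ and $Y_2$ is the conjecture of Doran, Harder and Thompson \cite{DHT}; see also \cite{BD}. For toric complete intersections, Doran, Kostiuk and You \cite{DKY} proved a gluing formula for $I$-functions. The formula of \S\ref{sec:gluing} is of the same kind. We use it only as a tool, and prove it in the form we need by the root stack method of Fan, Tseng and You \cite{FTY}. The coordinate used there is modeled on the proper Landau--Ginzburg potential of \cite{GRZ,You}.

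A gluing formula involves infinitely many unknowns, one for each order of contact with the double locus, and by itself gives no differential equation. The main step, in \S\ref{sec:main}, is to eliminate them. The solutions of the matching conditions form a module of linear growth over two vector fields on $\PP^1$. This confines their expansions to a finitely generated field, and we show that this field is closed under differentiation. The mechanism is that of isomonodromic deformations \cite{JMU}, which Dubrovin \cite{Du} applied to semisimple Frobenius manifolds. Here no semisimplicity is available.

Our result is weaker than the existence of a mirror: we do not prove that the variation attached to $X$ is of geometric origin. Nor do we know that the hypothesis on the components holds for every Tyurin degeneration.

\section{Potentials and Cones}\label{sec:cones}

We refer to \cite{Du,Giv04} for the facts collected in this section. Let $Z$ be a smooth complex projective variety, possibly disconnected. We write $H(Z)$ for its even cohomology with complex coefficients, and say that the classes in $H^{2j}(Z)$ have \emph{degree} $j$. Let $\deg$ be the corresponding grading operator. Let $\{T_a\}$ be a homogeneous basis of $H(Z)$ and $\{T^a\}$ the dual basis, and put $\tau=\sum\tau^aT_a$ and $\partial_a=\partial/\partial\tau^a$. All Gromov--Witten invariants have genus zero, and curve classes are taken modulo numerical equivalence. The \emph{potential} of $Z$ is
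\begin{equation*}
\Phi_Z\ =\ \sum_{\beta,l}\frac{Q^\beta}{l!}\,\langle\tau,\dots,\tau\rangle_{l,\beta}.
\end{equation*}
Its third derivatives define the quantum product $*$. Put $C_a=T_a*$ and $U=E*$, where $E=c_1(Z)+\sum(1-\deg T_a)\tau^aT_a$ is the Euler field. Then
\begin{equation}\label{dU}
\partial_aU\ =\ C_a+[C_a,\deg].
\end{equation}

A \emph{coefficient ring} is a complete Noetherian local $\C$-algebra $(R,\mm)$ with residue field $\C$, together with a continuous homomorphism $Q^\beta\mapsto q^\beta$ from the Novikov ring. We denote by $R\{z^{\pm}\}$ the ring of series $\sum_{k\in\Z}r_kz^k$ with $r_k\to0$ as $|k|\to\infty$, and by $R\{z\}$ the subring of series with no negative powers. The \emph{cone} of $Z$ over $R$ consists of the elements
\begin{equation}\label{cone}
J\ =\ z+\mathbf t(-z)+\sum_a\bra{\frac{T_a}{z-\psi}}_{\mathbf t}T^a,\qquad \mathbf t\in H(Z)\otimes\mm\{z\}.
\end{equation}
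The double bracket is the sum, with weights $q^\beta/l!$, of the invariants with $l$ further insertions $\mathbf t(\psi)$. For $\tau\in H(Z)\otimes\mm$ put
\begin{equation*}
S_\tau\alpha\ =\ \alpha+\sum_a\bra{\alpha,\frac{T_a}{z-\psi}}_{\tau}T^a,\qquad \TT_\tau\ =\ S_\tau\big(H(Z)\otimes R\{z\}\big).
\end{equation*}
Thus $S_\tau=1+O(z^{-1})$ and $S_\tau\equiv1 \bmod\mm$. By Givental's theorem, an element $J\equiv z\bmod\mm$ lies on the cone if and only if $J\in z\TT_\tau$ for some $\tau$, and $\TT_\tau$ is then the tangent space at $J$.

For a divisor class $H$ let $\partial_HQ^\beta=(H\cdot\beta)Q^\beta$, and put $\theta=1-z\partial_z-\deg+c_1(Z)/z$. As a function of $Q$ and $\tau$, the operator $S=S_\tau$ satisfies
\begin{equation}\label{Seq}
\begin{split}
\partial_a\circ S&=S\circ(\partial_a+C_a/z),\\
(\partial_H+H/z)\circ S&=S\circ(\partial_H+H*/z),\\
\theta\circ S&=S\circ(1-z\partial_z-\deg+U/z).
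\end{split}
\end{equation}

\begin{remark}\label{flow}
Let $I$ be a point of the cone over $R[[s_1,\dots,s_p]]$, and let $f$ be a polynomial in $p$ variables with coefficients in $\mm$. Then $\exp(f(z\partial_s)/z)I$ also lies on the cone \cite{CK,Giv16}. Indeed, by (\ref{Seq}) the operators $z\partial_{s_j}$ preserve $z\TT_{\tau(s)}$, so the linear vector field $I\mapsto f(z\partial_s)I/z$ is tangent to the cone. The same holds for orbifolds, whose cones have the same structure \cite{Ts}.
\end{remark}

We shall always expand an element of $H(Z)\otimes R\{z^\pm\}$ as
\begin{equation}\label{expand}
J\ =\ \sum_{m\in\Z}z^{1-m-\deg}J_m,\qquad J_m\in H(Z)\otimes R.
\end{equation}
In this notation
\begin{equation}\label{shift}
(zJ)_m=J_{m+1},\qquad (\theta J)_m=(m+c_1(Z))J_m,\qquad (HJ/z)_m=HJ_m.
\end{equation}

\section{Differential Algebraicity}\label{sec:da}

Let $K\supset\C$ be a field with finitely many commuting $\C$-linear derivations.

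\begin{definition}
An element of $K$ is \emph{differentially algebraic} if, together with all its derivatives, it generates a field of finite transcendence degree over $\C$. These elements form a differential subfield $K^{\da}$. A variety $Z$ is \emph{differentially algebraic} if $\Phi_Z$ is so with respect to the derivations $\partial_a$.
\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item A subfield $L\supset K^{\da}$ of $K$ which is stable under the derivations and has finite transcendence degree over $K^{\da}$ is equal to $K^{\da}$.
\item Let $F_1,\dots,F_p\in\C[[q,\xi]]$ be differentially algebraic, where $q$ and $\xi$ are finite sets of variables. Suppose that $\partial F/\partial\xi$ is injective at the origin. If $F(q,\xi(q))=0$ and $\xi(0)=0$, then the series $\xi(q)$ are differentially algebraic.
\item If $c\in K((z))$ satisfies a nonzero linear differential equation in $z$ with coefficients in $K(z)$, then its coefficients lie in a finitely generated extension of $\C$.
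\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in L$, and let $t$ be a transcendence basis of $L$ over $K^\da$. There is a differential subfield $k\subset K^\da$ of finite transcendence degree such that $f$ and the first derivatives of $t$ are algebraic over $k(t)$. The algebraic closure of $k(t)$ in $K$ is then a differential field of finite transcendence degree containing $f$.

(2) The algebra generated by $q$, $\xi$ and all derivatives of the $F_j$ has finite transcendence degree. Hence so does its image under $\xi\mapsto\xi(q)$. The fraction field of this image contains $\partial\xi/\partial q$, by implicit differentiation. By the chain rule it is a differential field.

(3) The coefficients satisfy a linear recursion with polynomial coefficients, and the leading polynomial has finitely many integer roots.
\end{proof}

By (1), $Z$ is differentially algebraic if and only if the entries of the $C_a$ are. Suppose that this is so, and that $q^\beta=\prod q_j^{H_j\cdot\beta}$ for ample classes $H_j$. By the divisor equation, the entries of $C_a$ and $U$ then become differentially algebraic series in all the variables $q_j,\tau^a$.

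\begin{example}\label{ex:regular}
Suppose that at the generic point the quantum powers of $E$ span $H(Z)$. Then each $C_a$ is a polynomial in $U$. Its coefficients are determined by $C_a1=T_a$, so they are rational functions of the entries of $U$. By (\ref{dU}) these entries generate a differential field, and $Z$ is differentially algebraic. This covers the varieties with generically semisimple quantum cohomology. It also covers those for which $c_1(Z)$ generates the classical ring $H(Z)$, such as $\PP^k$ and the Fano threefolds of Picard number one.
\end{example}

\begin{example}\label{ex:product}
Let $Z$ be connected, of dimension at most two, with nef canonical class. For dimension reasons all its invariants with $\beta\ne0$ vanish. The product formula \cite{Be} gives $\Phi_{Z\times\PP^k}(\tau)=\int_Z\Phi_{\PP^k}(\tau)$, where $\tau$ is viewed as a class on $\PP^k$ with coefficients in the Artin ring $H(Z)$. By Taylor's formula this is a polynomial in the coordinates and in derivatives of $\Phi_{\PP^k}$. So $Z\times\PP^k$ is differentially algebraic for every $k\ge0$.
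\end{example}

\begin{prop}\label{blowup}
Let $\tilde Z$ be the blow-up of $Z$ along a smooth subvariety $W$. If $Z$ and $W$ are differentially algebraic, so is $\tilde Z$. If $\tilde Z$ is differentially algebraic, so is $Z$.
\end{prop}

\begin{proof}
Let $Z'$ be the disjoint union of $Z$ and $\operatorname{codim}W-1$ copies of $W$. We use Iritani's decomposition theorem \cite[Theorem 1.1 and \S5]{Ir}. Extend the Novikov rings by a root of the variable $\mathfrak q$ of the exceptional line, and by its inverse. Then there are an invertible formal change of variables $\tilde\tau\mapsto\tau'$ from $H(\tilde Z)$ to $H(Z')$, and an invertible series $\Psi=\sum_{k\ge0}\Psi_kz^k$, which identify the quantum connections
\begin{equation*}
\partial_v+v*/z,\qquad z\partial_z-U/z+\deg-\tfrac12\dim
\end{equation*}
of $\tilde Z$ and $Z'$. Both respect parity, so we may set the odd variables equal to zero. The $Z$-component of $\tau'$ is $O(\mathfrak q^{-1})$ at $Q=\tilde\tau=0$. Let $K$ be the fraction field of the common ring of functions.

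Suppose that $Z'$ is differentially algebraic. Its structure constants, the entries of its Euler operator and all their $\tau'$-derivatives generate a subfield $F\subset K$ of finite transcendence degree. Let $L$ be generated over $F$ by the entries of the Euler operator $\tilde U$ of $\tilde Z$ and of all the $\Psi_k$. Since $\Psi$ satisfies a linear differential system in $z$, Lemma~\ref{closure}(3) shows that $L$ has finite transcendence degree.

Put $v_a=\partial\tau'/\partial\tilde\tau^a$. Then
\begin{equation}\label{intertwine}
z\,\partial\Psi/\partial\tilde\tau^a\ =\ \Psi\,\tilde C_a-(v_a*)\,\Psi.
\end{equation}
Setting $z=0$ and applying both sides to $1$, we get $\Psi_0T_a=v_a*\Psi_01$. The vectors $\Psi_0T_a$ form a basis, so $\Psi_01$ is invertible for $*$. Hence $v_a$ is defined over $L$, and so is $\tilde C_a=\Psi_0^{-1}(v_a*)\Psi_0$. The chain rule, (\ref{dU}) and (\ref{intertwine}) now show that $L$ is stable under $\partial/\partial\tilde\tau^a$. Thus $\tilde Z$ is differentially algebraic.

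The argument is symmetric in $\tilde Z$ and $Z'$. If $\tilde Z$ is differentially algebraic, it shows that the algebra generated by the structure constants of $Z$ and their derivatives has an image of finite transcendence degree in $K$. This algebra injects into $K$. Indeed, up to an invertible change of variables the map is a translation of $\tau$, which leaves unchanged the $\mathfrak q^0$-coefficient of the terms of lowest order in $Q$.
\end{proof}

\begin{corollary}\label{birational}
All curves and surfaces are differentially algebraic. In dimension at most four, differential algebraicity is a birational invariant.
\end{corollary}

\begin{proof}
Every curve or surface is birational to a variety as in Example~\ref{ex:product}, and birational surfaces are related by blow-ups of points. This gives the first assertion. The second follows from the weak factorization theorem \cite{AKMW}, since the centers have dimension at most two.
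\end{proof}

\section{Tyurin Degenerations}\label{sec:gluing}

\begin{definition}
Let $X$ be a connected projective manifold of dimension $n$. A \emph{Tyurin degeneration} of $X$ is a projective family $\XX\to\Delta$ over a disk, smooth away from $0$ and having $X$ as a fiber, such that
\begin{enumerate}
\item $\XX$ is smooth and has trivial canonical bundle;
\item the central fiber is reduced, and is the union of two smooth divisors $Y_1$ and $Y_2$ which meet transversally along a nonempty $D$.
\end{enumerate}
\end{definition}

We do not ask that the $Y_i$ be connected, so central fibers that are chains of any length are included. Let $\iota_i\colon D\to Y_i$ be the inclusions. By adjunction $c_1(Y_i)=[D]$ and $c_1(D)=0$. If $N$ is the class of the normal bundle of $D$ in $Y_1$, then $-N$ is that of its normal bundle in $Y_2$.

Fix relatively ample classes $H_1,\dots,H_\rho$ on $\XX$ and put $\Lambda=\C[[q_1,\dots,q_\rho]]$. For a curve class on $X$, $Y_i$ or $D$ let $q^\beta=\prod q_j^{H_j\cdot\beta}$. From now on, coefficient rings are local $\Lambda$-algebras. The \emph{$J$-function} of $X$ is
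\begin{equation}\label{JX}
\JJ_X\ =\ 1+\sum_{\beta\ne0}\sum_aq^\beta\Big\langle\frac{T_a}{1-\psi}\Big\rangle_{1,\beta}T^a\ \in\ H(X)\otimes\Lambda.
\end{equation}
Up to the factor $\exp(\sum H_j\log q_j)$, it is the period vector of the variation attached to $X$.

Put $[\lambda]_m=\Gamma(1+\lambda+m)/\Gamma(1+\lambda)$. Thus
\begin{equation*}
[\lambda]_m=\prod_{c=1}^m(\lambda+c)\quad(m\ge0),\qquad \frac1{\lambda[\lambda]_m}=\prod_{c=m+1}^{-1}(\lambda+c)\quad(m<0).
\end{equation*}
Let $\iota\colon D\to Y$ be a smooth anticanonical divisor with normal class $N$. Let $\omega=(\omega_m)_{m\in\Z}$ be a sequence in $H(D)\otimes R$ tending to zero. We say that $\omega$ \emph{matches} $J\in H(Y)\otimes R\{z^\pm\}$ if, in the notation (\ref{expand}),
\begin{equation}\label{match}
\omega_m=[N]_m\,\iota^*J_m\quad(m\ge0),\qquad J_m=\iota_*\frac{\omega_m}{N[N]_m}\quad(m<0).
\end{equation}

\begin{definition}\label{triple}
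A \emph{glued triple} is a triple $\sigma=(J^1,\omega,J^2)$ such that $(\omega_m)$ matches $J^1$ on $Y_1$ and $(\omega_{-m})$ matches $J^2$ on $Y_2$. It is \emph{normalized} if, for $i=1,2$,
\begin{enumerate}
\item $J^i$ lies on the cone of $Y_i$;
\item $J^i_0-1$ has no component of degree $\le1$, and $J^i_1$ has no component of degree $0$.
\end{enumerate}
\end{definition}

\begin{prop}\label{gluing}
Over every coefficient ring there is exactly one normalized triple. Over $\Lambda$ it satisfies, for every even class $\alpha$ on $\XX$,
\begin{equation}\label{formula}
\int_X\alpha\,\JJ_X\ =\ \int_{Y_1}\alpha\,J^1_0+\int_{Y_2}\alpha\,J^2_0.
\end{equation}
\end{prop}

The proof occupies the rest of this section. It uses relative invariants, in which we write $(k,\gamma)$ for a point of contact order $k$ with insertion $\gamma\in H(D)$. Let $\{\gamma_c\}$ and $\{\gamma^c\}$ be dual bases of $H(D)$. Given $a=\sum_{k>0}a_kx^k$ with $a_k\in H(D)\otimes R$, a subscript $a$ on a double bracket means that we also sum over any number of contact insertions $(k,a_k)$, with the usual factorials. Put
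\begin{equation*}
B_Y(a)\ =\ \sum_{k>0}\sum_c\,k\,x^{-k}\,\big\langle\!\big\langle(k,\gamma_c)\big\rangle\!\big\rangle^{Y/D}_{a}\,\gamma^c.
\end{equation*}
For a series $u$ in $x^{\pm1}$, let $u_+$ and $u_-$ be its parts with positive and negative exponents, and let $\CT(u)$ be its constant term.

Suppose that $W$ degenerates to $W_1\cup_DW_2$, and that the insertions $\alpha$ and $\mathbf t$ extend to the family. In genus zero, the degeneration formula \cite{Li} is a sum over bipartite trees. Each edge is weighted by its contact order, and by parity it carries even classes. Rooting the trees at the vertex that carries $\alpha$, we may write the formula as
\begin{equation}\label{degeneration}
\bra{\frac{\alpha}{z-\psi}}^W_{\mathbf t}=\bra{\frac{\alpha}{z-\psi}}^{W_1/D}_{\mathbf t,\,u_+}+\bra{\frac{\alpha}{z-\psi}}^{W_2/D}_{\mathbf t,\,u_-}.
\end{equation}
Here $u$, the generating series of the branches, is the solution of
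\begin{equation}\label{branches}
u_-=B_{W_1}(u_+),\qquad u_+=B_{W_2}(u_-).
\end{equation}
In these formulas $x$ is replaced by $x^{-1}$ on $W_2$, and the $B_{W_i}$ include the insertions $\mathbf t$. In both of our applications every term of $B_{W_1}$ has a factor $q^\beta\in\mm$, so (\ref{branches}) has only one solution.

We first treat the bundle $p\colon P=\PP(N\oplus\mathcal O)\to D$. Its sections $D_0$ and $D_\infty$ have normal classes $N$ and $-N$. A curve class in $P$ is given the weight $q^\beta$ of its image in $D$. Let
\begin{equation}\label{loop}
u=w+v,\qquad w-x\in H^0(D)\otimes\mm\{x^\pm\},\quad v\in H^2(D)\otimes\mm\{x^\pm\},\quad\CT(u)=0.
\end{equation}
Put $J_{D,0}=1$ and $J_{D,\beta}(z)=\sum_c\langle\gamma_c/(z(z-\psi))\rangle^D_{1,\beta}\,\gamma^c$ for $\beta\ne0$. Since $c_1(D)=0$, we have $J_{D,\beta}(z)=z^{-\deg}J_{D,\beta}(1)$. Omitting $p^*$ from the notation, define
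\begin{equation}\label{cap}
\varphi=e^v\sum_\beta q^\beta x^{-N\cdot\beta}e^{v\cdot\beta}J_{D,\beta}(1),\qquad I_m=\frac{\CT\big(w^m(w/x)^{D_0}\varphi\big)}{[D_0]_m},
\end{equation}
and $I=\sum_m z^{1-m-\deg}I_m$.

\begin{lemma}\label{caplemma}
The polynomial part of $I$ is $z+\mathbf t(-z)$, where $\mathbf t$ is pushed forward from $D_0$. For the pair $(P,D_\infty)$, with interior insertions $\mathbf t$, we have $B_P(u_-)=u_+$ and
\begin{equation*}
I\ =\ z+\mathbf t(-z)+\sum_a\bra{\frac{T_a}{z-\psi}}^{P/D_\infty}_{\mathbf t,\,u_-}T^a.
\end{equation*}
\end{lemma}

\begin{proof}
Put $g=u-x$. We may assume that $g$ is a Laurent polynomial whose coefficients are independent variables, and work over the Novikov ring of $P$. Write $Q^{\beta,d}$ for the class with image $\beta$ in $D$ and degree $d$ on $D_0$.

The $r$-th root stack $P_r$ of $P$ along $D_\infty$ is a toric stack bundle over $D$. By the mirror theorem of Jiang, Tseng and You \cite[Theorem 3.5]{JTY}, extended by the twisted sector of age $1/r$, the following series lies on the cone of $P_r$:
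\begin{equation}\label{JTY}
z\sum_{\beta,\,d,\,l\ge0}Q^{\beta,d}\,(1+s)^{D_0/z+d}\,e^{t/z+t\cdot\beta}\,\frac{b^l}{l!\,z^l}\,\frac{J_{D,\beta}(z)}{z^d[D_0/z]_d}\ \mathbf e_{d-l-N\cdot\beta}.
\end{equation}
Here $s$, $b$ and $t\in H^2(D)$ are formal parameters, and, with $c$ running over $k/r+\Z$,
\begin{equation*}
\mathbf e_k\ =\ \frac{\prod_{c\le0}(D_\infty/r+cz)}{\prod_{c\le k/r}(D_\infty/r+cz)}\ \mathbf 1_{\langle-k/r\rangle}.
\end{equation*}
In particular $\mathbf e_k=\mathbf 1_{|k|/r}$ for $-r<k\le0$, and $\mathbf e_k=\frac r{kz-N}\mathbf 1_{1-k/r}$ for $0<k<r$.

Form a differential operator $\hat g$ from $g$ as follows. For $k>0$ replace $x^k$ by $(z\partial_s)^k$ and $x^{-k}$ by $(z\partial_b)^k$, and replace each class in $H^2(D)$ by $z$ times the corresponding $t$-derivative. Apply $\exp(\hat g/z)$ to (\ref{JTY}) and set $s=b=t=0$. By Remark~\ref{flow} the result lies on the cone. The operator $(z\partial_b)^j$ selects the term $l=j$, and $(z\partial_s)^i$ changes $z^d[D_0/z]_d$ into $z^{d-i}[D_0/z]_{d-i}$. Suppressing the variable of the fiber class, the result is therefore
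\begin{equation}\label{orbI}
z\sum_{d,m}\frac{F_m}{z^d[D_0/z]_d}\,\mathbf e_{d-m},\qquad\text{where}\quad\sum_mF_mx^{-m}=F:=e^{(w-x)/z}z^{-\deg}\varphi.
\end{equation}
To any given order in all the variables, $k=d-m$ is bounded independently of $r$. So we may assume that $|k|<r$.

The part of (\ref{orbI}) with $k=0$ is $z\sum_mF_m/(z^m[D_0/z]_m)$. Expanding $e^{(w-x)/z}$ and using
\begin{equation*}
\frac1{j!\,[\lambda]_{m-j}}=\binom{\lambda+m}{j}\frac1{[\lambda]_m},
\end{equation*}
we see that it equals $I$. Since $F=1+g/z+O(z^{-2})$, the terms with $m\ge0$ contribute only $z$ to its polynomial part. The terms with $m<0$ are divisible by $D_0$. This proves the first assertion.

On the twisted sectors $D_0$ restricts to zero. So the part with a given $k\ne0$ is $z\,\mathbf e_k$ times the coefficient of $x^k$ in $e^{x/z}F=1+u/z+O(z^{-2})$. It equals
\begin{equation*}
u_k\mathbf 1_{|k|/r}+O(z^{-1})\quad(k<0),\qquad\frac{r\,u_k}{kz}\,\mathbf 1_{1-k/r}+O(z^{-2})\quad(k>0).
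\end{equation*}
Thus (\ref{orbI}) is the point of the cone of $P_r$ with insertions $\mathbf t+\sum_{k>0}u_{-k}\mathbf 1_{k/r}$. The class dual to $\gamma_c\mathbf 1_{k/r}$ is $r\gamma^c\mathbf 1_{1-k/r}$, so that $k\langle\!\langle\gamma_c\mathbf 1_{k/r}\rangle\!\rangle=\int_D\gamma_cu_k$ for $k>0$.

By the theorem of Abramovich, Cadman and Wise \cite[Theorem 1.2.1]{ACW} (see also \cite{TY}), for $r$ sufficiently large and divisible a genus-zero descendant invariant of $P_r$ with twisted insertions $\gamma\mathbf 1_{k/r}$ equals the invariant of $(P,D_\infty)$ with contact insertions $(k,\gamma)$. This gives both formulas. In each of them the fiber degree is determined by $\beta$ and the contact orders, so the variable of the fiber class may be set equal to $1$.
\end{proof}

Now let $D\subset Y$ be a smooth anticanonical divisor, with $\dim Y=n$. The spaces of relative maps with $l$ marked points in all have virtual dimension $n-3+l$. It follows that, for $u$ as in (\ref{loop}),
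\begin{equation}\label{linear}
B_Y(w_++v_+)\ =\ B_Y(v_+)+B_Y'(w_+).
\end{equation}
Here $B_Y(v_+)$ has coefficients in $H^2(D)$. The term $B'_Y(w_+)$, which depends on $v_+$, has coefficients in $H^0(D)$, is linear in $w_+$, and vanishes modulo $\mm$.

\begin{lemma}\label{oneside}
Let $u$ be as in (\ref{loop}), and suppose that $u_-=B_Y(u_+)$. Then the sequence $\omega_m=\CT(w^m(w/x)^N\varphi)$ matches a point $J$ on the cone of $Y$ for which
\begin{equation}\label{J0}
J_0\ =\ 1+\sum_a\bra{\frac{T_a}{1-\psi}}^{Y/D}_{v_+}T^a+\iota_*\CT\Big(\frac{(w/x)^N-1}{N}\,\varphi\Big).
\end{equation}
The last fraction is to be expanded as a power series in $N$.
\end{lemma}

\begin{proof}
Degenerate $Y$ to $Y\cup P$, with $D\subset Y$ glued to $D_\infty$. A class $\alpha\in H(Y)$ extends to the family with limit $(\alpha,p^*\iota^*\alpha)$. A class $\iota_*\gamma$ also has an extension with limit $(0,D_0\gamma)$. Let $\mathbf t$ be as in Lemma~\ref{caplemma}, and let $J$ be the point (\ref{cone}) with insertions $\iota_*p_*\mathbf t$, which we extend in the second way. By Lemma~\ref{caplemma} and the hypothesis, $u$ solves (\ref{branches}). Applying (\ref{degeneration}) with the two kinds of extension of $\alpha$, we obtain
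\begin{equation}\label{twoways}
J=z+\Pi+\iota_*p_*I,\qquad\iota^*J=I|_{D_0},\qquad\text{where}\quad\Pi=\sum_a\bra{\frac{T_a}{z-\psi}}^{Y/D}_{u_+}T^a.
\end{equation}
The second identity and (\ref{cap}) give (\ref{match}) for $m\ge0$.

By the dimension count, $\Pi_m$ is the sum of the terms of $\Pi$ with exactly $m$ insertions taken from $w_+$. In particular $\Pi_m=0$ for $m<0$. Since $p_*1=0$ and $p_*D_0^k=N^{k-1}$ for $k>0$, the first identity in (\ref{twoways}) now gives (\ref{match}) for $m<0$, and (\ref{J0}) for $m=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gluing}]
We begin with uniqueness. Two normalized triples agree modulo $\mm$. Suppose that they agree modulo $\mm^l$. Every term in the polar part of (\ref{cone}) contains a factor $q^\beta$ with $\beta\ne0$, or at least two factors $\mathbf t$. So the polar parts of the $J^i$ agree modulo $\mm^{l+1}$. The only components of the $J^i_m$, $m\ge0$, outside the polar part are those fixed in Definition~\ref{triple}(2). Hence these $J^i_m$ agree modulo $\mm^{l+1}$. By (\ref{match}) the same is then true of all the $\omega_m$, and finally of the $J^i_m$ with $m<0$.

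For existence it suffices to work over $\Lambda$. Let $v$ be the solution of (\ref{branches}) for the degeneration of $X$, with $\mathbf t=0$. By (\ref{linear}) its coefficients lie in $H^2(D)$. We look for $y=xe^\eta$, with $\eta\in H^0(D)\otimes\mm\{x^\pm\}$ and $\CT(\eta)=0$, such that
\begin{equation*}
y-y_+=B'_{Y_1}(y_+),\qquad y^{-1}-(y^{-1})_-=B'_{Y_2}\big((y^{-1})_-\big).
\end{equation*}
The first equation prescribes $(e^\eta)_-$ and the second prescribes $(e^{-\eta})_+$. Their right sides vanish modulo $\mm$, so they determine $\eta$ order by order.

We may now apply Lemma~\ref{oneside} to $Y_1$ with $w=y$. We may also apply it to $Y_2$, with $(x,w,N)$ replaced by $(x^{-1},y^{-1},-N)$. This substitution changes neither $\varphi$ nor $(y/x)^N$. So the two sequences obtained are $(\omega_m)$ and $(\omega_{-m})$, and we have a glued triple whose $J^i$ lie on the cones.

The components of degree $0$ of $J^1_1$ and $J^2_1$ restrict on $D$ to $\CT(y)=0$ and $\CT(y^{-1})=0$. The sum over $a$ in (\ref{J0}) has components of degree at least two, and the component of degree one of the last term is $\pm\iota_*\CT(\eta)=0$. Hence the triple is normalized.

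Finally, the last terms in (\ref{J0}) for $Y_1$ and $Y_2$ are pushed forward from opposite classes on $D$, so they cancel on the right side of (\ref{formula}). What remains is (\ref{degeneration}) at $z=1$, together with the identity $\int_X\alpha=\int_{Y_1}\alpha+\int_{Y_2}\alpha$.
\end{proof}

\section{Quantum Potentials}\label{sec:main}

We now separate the linear conditions in Definition~\ref{triple} from the nonlinear ones. Let $R=\C[[q,\tau_1,\tau_2]]$, where $\tau_i$ denotes a full set of coordinates on $H(Y_i)$. Let $K$ be its fraction field, with the derivations $q_j\partial/\partial q_j$ and $\partial/\partial\tau_i^a$. Write $S_i$, $\TT_i$ and $U_i$ for the objects of \S\ref{sec:cones} attached to $Y_i$ and $\tau_i$. For $k\ge n-1$ let $\GG_k$ be the $R$-module of glued triples with $J^i\in z^{-k}\TT_i$ for $i=1,2$. For $\sigma\in\GG_k$ put
\begin{equation*}
c_i(\sigma)\ =\ S_i^{-1}J^i\ \in\ z^{-k}H(Y_i)\otimes R\{z\}.
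\end{equation*}

Let $\pi_k(\sigma)$ be the collection of the components of degree $j$ of the $J_m^i$, for $m\ge0$ and $m+j\le k+1$. It includes all of $J_0^1$ and $J_0^2$, and these satisfy $\iota_1^*J^1_0=\iota_2^*J_0^2$. Let $E_k$ be the finite-dimensional complex vector space of all collections that satisfy this relation.

\begin{lemma}\label{free}
The map $\pi_k\colon\GG_k\to E_k\otimes R$ is bijective. The same holds after any local base change from $R$ to a coefficient ring.
\end{lemma}

\begin{proof}
Divide the components of $J^i$ into the \emph{head}, where $m+j\le k+1$, and the \emph{tail}, where $m+j>k+1$. The head consists of the powers $z^l$ with $l\ge-k$, and it contains every $J^i_m$ with $m\le0$. Since $S_i=1+O(z^{-1})$ and $S_i\equiv1\bmod\mm$, the module $z^{-k}\TT_i$ is the graph of a linear map from heads to tails which vanishes modulo $\mm$.

Fix an element of $E_k\otimes R$. Together with a pair of tails it gives all the $J_m^i$ with $m\ge0$. The conditions (\ref{match}) then define $\omega$ and the $J^i_m$ with $m<0$. This gives a pair of heads, and hence a new pair of tails. The resulting map on pairs of tails is an $\mm$-adic contraction, so it has exactly one fixed point.
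\end{proof}

If $\omega$ matches $J$, then (\ref{shift}) and (\ref{match}) show that
\begin{equation}\label{three}
\big((m+N)\omega_m\big),\quad\big((m+N)\omega_{m-1}\big),\quad(\omega_{m+1})\qquad\text{match}\qquad\theta J,\quad z^{-1}J,\quad z\theta J,
\end{equation}
respectively. At the junction of the two ranges of $m$ one uses $\iota^*\iota_*=N$ and $\iota_*\iota^*=c_1(Y)$. Therefore the formulas
\begin{equation*}
\begin{split}
\oph\,\sigma&=\big(\theta J^1,\ ((m+N)\omega_m),\ -\theta J^2\big),\\
\opf\,\sigma&=\big(z^{-1}J^1,\ ((m+N)\omega_{m-1}),\ -\theta z\theta J^2\big)
\end{split}
\end{equation*}
define operators on glued triples. By (\ref{Seq}) both map $\GG_k$ to $\GG_{k+1}$.

Each derivation $\partial$ of $K$ listed above also gives an operator $\nabla\colon\GG_k\to\GG_{k+1}$. If $\partial=\partial/\partial\tau_i^a$, we apply $\partial$ to every $J^1_m$, $\omega_m$ and $J^2_m$. If $\partial=q_j\partial/\partial q_j$, we apply $\partial+H_j$; this respects (\ref{match}) because $H_j$ is defined on all of $\XX$. By (\ref{Seq}),
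\begin{equation}\label{nabla}
c_i(\nabla\sigma)\ =\ (\partial+C/z)\,c_i(\sigma),
\end{equation}
where $C$ is either zero or quantum multiplication by a constant class on $Y_i$.

\begin{remark}
The operators $\oph$ and $\opf$ act on the form $\sum_m\omega_m\,y^{-m-N}dy/y$ as the Lie derivatives along $-y\partial_y$ and $-\partial_y$. One may think of $\bigcup_k\GG_k$ as the space of sections of a $\mathcal D$-module on $\PP^1$, obtained by gluing along $|y|=1$ the Laplace transforms of the quantum connections of $Y_1$ and $Y_2$. This line plays the role of the base of the fibration predicted in \cite{DHT}.
\end{remark}

Let $\{\sigma_a\}$ be the basis of $\GG_n$ that corresponds under $\pi_n$ to a basis of $E_n$.

\begin{prop}\label{key}
If $Y_1$ and $Y_2$ are differentially algebraic, then every coefficient of every $c_i(\sigma_a)$ is a differentially algebraic element of $R$.
\end{prop}

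\begin{proof}
Let $L\subset K$ be the field generated over $K^\da$ by all these coefficients. By hypothesis it contains the entries of the $U_i$ and of the operators $C$ in (\ref{nabla}). By Lemma~\ref{closure}(1), it suffices to show that $L$ has finite transcendence degree over $K^\da$ and is stable under the derivations.

\smallskip
\emph{Finite transcendence degree.} Let $c=c_1(\sigma_a)$ and $\Theta=1-z\partial_z-\deg+U_1/z$. Then
\begin{equation*}
c_1(\opf^{\,j}\oph^{\,l}\sigma_a)\ =\ z^{-j}\,\Theta^lc.
\end{equation*}
The $(M+1)^2$ triples $\opf^{\,j}\oph^{\,l}\sigma_a$ with $0\le j,l\le M$ lie in $\GG_{n+2M}$. By Lemma~\ref{free} the rank of this module grows linearly with $M$. So for large $M$ they are linearly dependent, and we get a nontrivial relation $\sum_lp_l(z^{-1})\,\Theta^lc=0$ with $p_l\in K[z^{-1}]$.

The vectors $\Theta^lc$, $l\ge0$, therefore span a finite-dimensional space over $K(z)$. So do their entries, and the span of the entries is stable under $z\partial_z$. By Lemma~\ref{closure}(3), the coefficients of $c$ lie in a finitely generated field. Exchanging $Y_1$ and $Y_2$ gives the same conclusion for $c_2(\sigma_a)$.

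\smallskip
\emph{Stability.} For $k\ge n$ let $s_k\colon\GG_k\to(H(Y_1)\oplus H(Y_2))\otimes R$ take $\sigma$ to the coefficients of $z^{-k}$ in $c_1(\sigma)$ and $c_2(\sigma)$. Its kernel is $\GG_{k-1}$. Since
\begin{equation*}
\dim E_k-\dim E_{k-1}=\dim H(Y_1)+\dim H(Y_2),
\end{equation*}
it becomes surjective over $K$. By (\ref{Seq}) we have $s_{n+1}\circ\oph=(U_1\oplus-U_2)\circ s_n$. Each $U_i$ is invertible over $K$, because translating $\tau_i$ by a multiple of the unit class adds that scalar to $U_i$. It follows that the $\sigma_b$ and the $\oph\sigma_b$ span $\GG_{n+1}\otimes K$. In particular
\begin{equation}\label{closed}
\nabla\sigma_a\ =\ \sum_b\big(A_{ab}\,\sigma_b+A'_{ab}\,\oph\sigma_b\big)
\end{equation}
for some $A_{ab},A'_{ab}\in K$.

We claim that these coefficients can be chosen in $L$. The map $(\pi_n,s_{n+1})$ is injective on $\GG_{n+1}\otimes K$. So (\ref{closed}) is equivalent to the finite linear system obtained by applying this map to it. Cup product with a divisor raises the degree, so $\pi_n(\oph\sigma_b)$ and $\pi_n(\nabla\sigma_a)$ are computed from the constants $\pi_n(\sigma_b)$ and $\pi_n(\sigma_a)$, and are themselves constant. The values of $s_{n+1}$ on $\sigma_b$, $\oph\sigma_b$ and $\nabla\sigma_a$ are obtained from $s_n(\sigma_b)$ and $s_n(\sigma_a)$ by applying $0$, $\pm U_i$ and $C$, respectively. Thus the linear system is defined over $L$. Being solvable over $K$, it is solvable over $L$.

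Now apply $c_i$ to (\ref{closed}). By (\ref{Seq}) the coefficients of the right side lie in $L$. By (\ref{nabla}), so do those of $\partial c_i(\sigma_a)$. Hence $\partial L\subset L$.
\end{proof}

We come to our main result.

\begin{theorem}\label{main}
Let $X$ have a Tyurin degeneration with central fiber $Y_1\cup Y_2$. If $Y_1$ and $Y_2$ are differentially algebraic, then the components of the $J$-function $\JJ_X$ are differentially algebraic series in $q_1,\dots,q_\rho$.
\end{theorem}

\begin{proof}
Let $\xi^\circ\in E_n$ be the collection with $J_0^1=J_0^2=1$ and all other components zero. For $\xi\in E_n$ put $\sigma(\xi)=\pi_n^{-1}(\xi^\circ+\xi)$. Consider the following finite system of equations in $(q,\tau_1,\tau_2,\xi)$:
\begin{enumerate}
\item the coefficients of $z^{-n},\dots,z^0$ in $c_1(\sigma(\xi))$ and $c_2(\sigma(\xi))$ vanish;
\item $\xi^\circ+\xi$ satisfies the conditions in Definition~\ref{triple}(2).
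\end{enumerate}
These equations are affine in $\xi$. By Proposition~\ref{key} their coefficients are differentially algebraic.

Condition (1) says that $J^i\in z\TT_{\tau_i}$. So a solution with values in the maximal ideal of a coefficient ring gives a normalized triple. Conversely, by Givental's theorem and Lemma~\ref{free}, every normalized triple comes from such a solution. By Proposition~\ref{gluing} the system therefore has a solution $(\tau_1(q),\tau_2(q),\xi(q))$ over $\Lambda$ which vanishes at $q=0$.

We claim that the Jacobian of the system with respect to $(\tau_1,\tau_2,\xi)$ is injective at the origin. A vector in its kernel is a solution over $\C[\epsilon]/(\epsilon^2)$ with $q=0$. Over this ring, the triple with $J^1=J^2=z$, $\omega_0=1$ and all other $\omega_m=0$ is normalized. By the uniqueness in Proposition~\ref{gluing} it equals $\sigma(\xi)$, so $\xi=0$. Then $c_i(\sigma(\xi))=z-\tau_i$, and (1) gives $\tau_i=0$. This proves the claim.

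By Lemma~\ref{closure}(2), the series $\xi(q)$ are differentially algebraic. They include the components of $J^1_0-1$ and $J^2_0-1$. By (\ref{formula}), $\int_X\alpha\,\JJ_X$ is differentially algebraic for every even class $\alpha$ on $\XX$.

It remains to see that these integrals determine $\JJ_X$. Let $V\subset H(X)$ be spanned by the monodromy-invariant rational classes that are Hodge classes on every smooth fiber. By the algebraicity and deformation invariance of the virtual class, the coefficients of $\JJ_X$ lie in $V$. The space $V$ is stable under the Lefschetz decomposition defined by $H_1$. So the Hodge--Riemann relations show that the intersection form is nondegenerate on $V$. Finally, by the local invariant cycle theorem \cite{Cl}, every element of $V$ extends to $\XX$. Hence each component of $\JJ_X$ is a constant linear combination of the integrals above.
\end{proof}

\begin{corollary}\label{cor:main}
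Let $X$ be a Calabi--Yau threefold or fourfold, with $h^{2,0}(X)=0$, which has a Tyurin degeneration. Suppose that each irreducible component of the central fiber is birational to one of the following:
\begin{enumerate}
\item projective space, or more generally a product $Z\times\PP^k$ with $\dim Z\le2$;
\item a Fano threefold of Picard number one;
\item a variety with generically semisimple quantum cohomology.
\end{enumerate}
Then the Gromov--Witten potential $\Phi_X$ is differentially algebraic.
\end{corollary}

\begin{proof}
In case (1), after increasing $k$ if necessary, we may take $Z$ to have nef canonical class. So by Examples~\ref{ex:regular} and~\ref{ex:product} and Corollary~\ref{birational}, the hypothesis of Theorem~\ref{main} holds.

Since $h^{2,0}(X)=0$, the monodromy on $H^2(X)$ is finite. It is also unipotent, hence trivial. Moreover $H^2(\XX,\mathcal O)=0$, because the degeneration is semistable. We may therefore choose the $H_j$ so that they span $H^2(X)$. Then $q^\beta$ determines $\beta$, and by the divisor equation the derivations $q_j\partial/\partial q_j$ correspond to the derivatives along $H^2(X)$.

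If $n=3$, the component of degree two of $\JJ_X$ is the gradient of the quantum part of $\Phi_X$. If $n=4$, the quantum part of $\Phi_X$ is linear in the coordinates on $H^4(X)$. Its coefficients are the series $\sum_\beta\langle T_a\rangle_{1,\beta}\,q^\beta$ with $\deg T_a=2$, which again form the component of degree two of $\JJ_X$. In both cases the assertion follows from Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $V_1$ and $V_2$ be smooth projective threefolds, each of them rational or Fano of Picard number one, which contain the same K3 surface $D$ as an anticanonical divisor. Blow up smooth curves in $D$ so that the two normal bundles become dual, and suppose that the union of the resulting threefolds along $D$ is projective. By the theorem of Kawamata and Namikawa \cite{KN} this union is the central fiber of a Tyurin degeneration; see \cite{Lee} for examples. Corollary~\ref{cor:main} applies to every Calabi--Yau threefold obtained in this way. The $V_i$ need not lie in a common ambient variety, nor induce the same lattice polarization on $D$.
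\end{example}

\begin{remark}
For a fourfold, the series in the last step of the proof are the functions $\psi^a$ of \cite[Definition 5.1]{CF}. When they converge, their first derivatives are the entries of the component $\Gamma_{-1}$ of the period map, which together with the nilpotent orbit determines the variation of Hodge structure. Corollary~\ref{cor:main} thus supplements Griffiths transversality, for these fourfolds, by algebraic differential equations that leave only finitely many constants free.
\end{remark}

\end{document}
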